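# Even Betti numbers of $\overline{\mathcal M}_{g,n}$ in all degrees: asymptotics, ultra-log-concavity and non-real zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Kiem's wall-crossing recursion asymptotically in every genus $g$, with relative error tending to zero uniformly over all even degrees. We deduce that, for large $n$, the even Betti numbers of $\overline{\mathcal M}_{g,n}$ are $3$-ultra-log-concave at every index. We also prove that, for large $n$, the even Poincaré polynomial has exactly $4\lceil g/2\rceil$ non-real zeros, and we locate them.

## 1. Introduction

### 1.1. Previous results

Kiem [K1, Theorems 1.2 and 1.3] gave a recursion for the Hodge–Deligne polynomials of $\overline{\mathcal M}_{g,n}$. He computed its initial values in genus one, recovering results of Getzler, and later in genus two [K2]. In [K1, Question 1.4] he asked for estimates of the Betti numbers of $\overline{\mathcal M}_{1,n}$, and whether the even ones are ultra-log-concave. A positive sequence $(b_k)_{k=0}^d$ is *$r$-ultra-log-concave* ($r$-ULC) if $b_k/\binom dk^r$ is log-concave.

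With $d$ the dimension of the moduli space, the best results known to me are these.

* Choi and Kiem [CK] found asymptotics for the even Betti numbers in every genus $g\ge1$ in a central window $|k-d/2|=O(\sqrt{n\log n})$. In that window they proved $r$-ULC for large $n$ exactly when $r\le \frac{3(e-2)}{2(3-e)}=3.824\ldots$. The window contains a vanishing proportion of the degrees.
* Cotti [Co] found the asymptotics of the Hodge–Deligne polynomial at each fixed point with $uv>0$.
* In genus zero, Aluffi, Chen and Marcolli [ACM] found the asymptotics in each fixed degree. Bérczi and Kiem [BK] proved real-rootedness, and hence $1$-ULC.
* In genus one, Bérczi found that real-rootedness fails for $8706$ points, as reported in [K1].

### 1.2. New results

Fix $g\ge0$. It is convenient to use $n+3$ points. Put
$$d=n+3g,\qquad b_k=\dim H^{2k}(\overline{\mathcal M}_{g,n+3},\mathbb Q),\qquad P_n(x)=\sum_{k=0}^d b_kx^k .$$
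Then $b_k=b_{d-k}$. **All results also hold with $b_k=h^{k,k}(\overline{\mathcal M}_{g,n+3})$**, and we prove both versions at once.

Define
$$\tau=\frac{\log x}{x-1},\quad \beta=e^{x\tau}=xe^\tau,\quad \rho=e^\tau-1-\frac1x,\quad \mu=-\frac{x\rho'}{\rho},\quad \sigma^2=x\mu',$$
$$N=\frac{n\beta}{\rho},\qquad \xi=x\sqrt N,\qquad S_n(x)=\frac{\rho^{-n}N^{g+3/2}}{\sqrt{2\pi}\,g!\,n\,x\,\beta^{2g+1}} .$$
By Lemma 4 below, $\mu$ is an increasing bijection $(0,\infty)\to(0,1)$. Let $\mathcal B>0$ be the area under a normalized Brownian excursion, and put
$$A(\xi)=\mathbb E\,(1+\xi\mathcal B)^g .$$
This polynomial is explicit, by Takács' formula [J, (6)–(7)]:
$$\mathbb E\,\mathcal B^h=\frac{4\sqrt\pi\,2^{-h/2}h!}{\Gamma(\frac{3h-1}2)}K_h,\qquad K_0=-\tfrac12,\qquad K_h=\tfrac{3h-4}{4}K_{h-1}+\sum_{j=1}^{h-1}K_jK_{h-j}. \tag{1}$$
For example, $A(\xi)=1+\sqrt{\pi/8}\,\xi$ in genus one.

**Theorem A.** *Let $n\to\infty$.*

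(i) *There is a constant $C=C(g)$ such that, uniformly for $0\le k\le n/\log^2n$,*
$$b_k=\binom{k+g}{g}\frac{(k+1)^{n+k+2}}{(k+1)!}\Big(1+O\big(n^Ce^{-n/(3k+3)}\big)\Big).$$

(ii) *Uniformly for $n^{2/3}\le k\le d/2$, with $x>0$ defined by $n\mu(x)=k$,*
$$b_k\sim\frac{n!\,S_n(x)\,A(\xi)}{x^k\sqrt{2\pi n\sigma^2(x)}},\qquad\quad \log\frac{b_k^2}{b_{k-1}b_{k+1}}\sim\frac1{n\sigma^2(x)} .$$

By symmetry these ranges cover all $k$. Comparing the two versions of the theorem gives $h^{k,k}\sim\dim H^{2k}$ uniformly in $k$.

**Theorem B.** *The constant $r_*=\min_{x>0}\mu(1-\mu)/\sigma^2$ satisfies $3<r_*\le\frac{3(e-2)}{2(3-e)}$. If $r<r_*$, then for all large $n$ the sequence $(b_k)$ is strictly $r$-ULC at every index $1\le k\le d-1$. If $r>r_*$, then for all large $n$ it is not $r$-ULC.*

**Theorem C.** *For all large $n$, the polynomial $P_n$ has exactly $4\lceil g/2\rceil$ non-real zeros, counted with multiplicity. Its other zeros are negative and simple. Each of the $\lceil g/2\rceil$ roots $\xi_0$ of $A$ with $\operatorname{Im}\xi_0\ge0$ gives a zero $x_n$ with*
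$$x_n\sim\xi_0\sqrt{\frac{\log n}{2n}},\qquad \arg x_n=\Big(1-\frac{1+o(1)}{\log n}\Big)\arg\xi_0 .$$
*The non-real zeros are the numbers $x_n^{\pm1}$ and $\bar x_n^{\pm1}$.*

Theorem B answers [K1, Question 1.4(2)], and its analogue in each genus, for all but finitely many $n$. Theorem C shows that the failure found by Bérczi occurs for every large $n$ in every positive genus. We do not compute the thresholds for $n$, and we do not decide whether $r_*$ equals its stated upper bound.

The change of variables in §2.1 is due to Kannan, Serpente and Yun [KSY]. The stratification in §2.2 is used in [CK] and [Co]. Our main addition is control of the resulting series as $x\to0$, where graphs of all loop orders compete, and along the negative axis.

**Conventions.** Positive constants $c,C$ may depend on $g$ and change from line to line. We write $\log x=-\ell+i\theta$. As $\ell\to\infty$ with $\theta$ bounded,
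$$\beta=1+O(|x|\ell),\qquad \rho=\ell-1-i\theta+O(|x|\ell^2). \tag{2}$$
By Cauchy's estimates, (2) may be differentiated with respect to $\log x$.

## 2. The generating function

### 2.1. Wall crossing

Let $\overline{\mathcal M}_{g,r|s}$ be the Hassett space with $r$ points of weight $1$ and $s$ points of weight $0^+$. Let $H_{r|s}(x)$ be its even Poincaré polynomial, or its diagonal Hodge polynomial. Both invariants satisfy the blowup formula, so [K1, Theorem 1.2] gives
$$H_{r|s}=H_{r-1|s+1}+\sum_{k=0}^{s-2}\binom skH_{r|k}\,(x+\dots+x^{s-k-1}).$$
We use only $r\ge4$, where the proof applies unchanged to $g=0$.

Put $L_r(w)=\sum_sH_{r|s}w^s/s!$ and $L=L_3$. Define
$$\Phi(w)=\frac1{1-x}\Big(\frac{e^{xw}-1}{x}-x(e^w-1)\Big)=w-\sum_{i,j\ge1}\frac{x^iw^{i+j+1}}{(i+j+1)!}, \tag{3}$$
$$D(w)=e^{-xw}\Phi'(w)=\frac{1-xe^{(1-x)w}}{1-x}.$$
Note that $\Phi(\tau)=\rho$, $D(\tau)=0$, $D'(\tau)=-1$ and $\Phi''(\tau)=-\beta$.

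The recursion says that $\Phi'L_r=L_{r-1}'$. Hence, if $w(z)$ is the inverse of $\Phi$ at $0$,
$$\sum_nP_n(x)\frac{z^n}{n!}=L(w(z)),\qquad \frac{P_n(x)}{n!}=\frac1{2\pi i}\oint\frac{L\,\Phi'}{\Phi^{n+1}}\,dw . \tag{4}$$
By Lemma 1, we may use any simple contour around $0$ that encloses no zero of $D$ and no other zero of $\Phi$.

For small $x$, write $y=xe^w$, and let $\mathcal R$ be the region $|w|\le5\ell$, $|y|\le10$. On $\mathcal R$,
$$\Phi=w-y+O(|x|\ell^2),\qquad D=1-y+O(|x|\ell),\qquad \Phi'=1-y+O(|x|\ell). \tag{5}$$

### 2.2. Expansion by loop order

Let $T_{h,m}=\sum 1/|\mathrm{Aut}\,G|$, summed over connected trivalent graphs with first Betti number $h$ and $m$ labelled legs. Put
$$m_h=2g+3+h,\qquad c_h=\frac{T_{h,3+g-h}}{(g-h)!},\qquad \gamma_k=\binom{k+g}g\frac{(k+1)^{k+2}}{(k+1)!}\asymp e^k(k+1)^{g+1/2}.$$

**Lemma 1.** *There are entire functions $B_h(x,w)$ with real Taylor coefficients, and polynomials $p_h$, such that*
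$$L=\sum_{h=0}^gx^{h-1}B_h\,D^{-m_h}$$
*and the following hold.*

(a) *On $\mathcal R$, $B_h=p_h(y)+O(|x|^{1/3})$.*

(b) *$p_h(1)=c_h$, and $B_g(x,\tau)=c_g\beta^{-2g-1}$.*

(c) *If $y(X)$ is the power series with $y=Xe^y$, then $p_0(y)(1-y)^{-m_0}=\sum_{k\ge0}\gamma_kX^{k+1}$.*

*Proof.* For a smooth Deligne–Mumford stack $Y$ with a finite-order automorphism $\alpha$, use ordinary cohomology to define
$$E_\alpha(Y)=\sum_{i,p,q}(-1)^i\operatorname{tr}\big(\alpha\mid \mathrm{gr}_F^p\mathrm{gr}^W_{p+q}H^i(Y)\big)u^pv^q .$$
Discard the monomials with $p+q$ odd (in the diagonal version, those with $p\ne q$). Replace each remaining $u^pv^q$ by $x^{(p+q)/2}$. This operation is linear over $\mathbb Q[uv]=\mathbb Q[x]$. By Poincaré duality and additivity of compactly supported cohomology,
$$H_{3|s}=\sum_Y x^{\operatorname{codim}Y}E_{\rm id}(Y)$$
for any stratification of $\overline{\mathcal M}_{g,3|s}$ by smooth strata $Y$.

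*The strata.* Forgetting the light points and stabilizing gives a curve in $\overline{\mathcal M}_{g,3}$. Let its dual graph $G$ have $V$ vertices, $E$ edges and first Betti number $h=E-V+1$. The original curve is recovered by inserting chains of rational curves at the nodes and at the three heavy points, and then distributing the light points. Each inserted component carries at least one light point.

The strata correspond to $\mathrm{Aut}\,G$-orbits of these combinatorial choices. Each stratum is the product of the moduli spaces of its components, divided by the stabilizer of the choice. Averaging traces, we may instead sum over all $\alpha\in\mathrm{Aut}\,G$, with weight $1/|\mathrm{Aut}\,G|$, and over the choices fixed by $\alpha$. Light points are labelled, so in a fixed choice they occur only on vertices, edges and legs preserved by $\alpha$.

*Chains.* An inserted component with $j$ light points adds one to the codimension and has moduli $\mathbb G_m^{j-1}$. So each leg, and each of the $e_\alpha$ edges with both halves fixed, contributes
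$$\Big(1-x\sum_{j\ge1}(1-x)^{j-1}\frac{w^j}{j!}\Big)^{-1}=D^{-1}.$$
Each of the $f_\alpha$ edges reversed by $\alpha$ carries at most one inserted component, on which $\alpha$ acts by inversion. It contributes
$$J=1+x\,\frac{e^{(1+x)w}-1}{1+x}.$$

*Vertices.* Let $\mathcal M_G=\prod_v\mathcal M_{g_v,n_v}$. Let $\mathcal C\to\mathcal M_G$ be the disjoint union of the punctured universal curves of the $V_\alpha$ fixed vertices. The remaining light points are parametrized by fibre powers of $\mathcal C$. The direct images of $\mathbb Q_{\mathcal C}$ are $\mathbb Q^{V_\alpha}$ in degree $0$ and, in degree $1$, a variation of mixed Hodge structure $\mathbb V$ with weights in $\{1,2\}$.

The Künneth formula and the Leray spectral sequence respect mixed Hodge structures [Sa]. So these points contribute
$$e^{V_\alpha w}U,\qquad U=\sum_{j\ge0}\chi_j(x)\frac{(-w)^j}{j!},$$
where $\chi_j$ is $E_\alpha(\mathcal M_G)$ with coefficients in $\mathbb V^{\otimes j}$.

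The weights of $H^*(\mathcal M_G,\mathbb V^{\otimes j})$ lie in $[j,\,2j+2\dim\mathcal M_G]$. Its dimension is at most $C^{j+1}$, because a finite étale cover of $\mathcal M_G$ has the homotopy type of a finite complex. Hence $U$ is entire, and $|\chi_j|\le C^{j+1}|x|^{j/2}$ for $|x|\le1$. Also $\chi_0=1+O(x)$. Therefore $U=1+O(|x|^{1/2}\ell)$ on $\mathcal R$.

*Assembly.* We have
$$2g+h-E=\sum_v(2g_v-3+n_v)\ge0,$$
with equality exactly when every vertex has type $(0,3)$ or $(1,1)$. The pair $(G,\alpha)$ contributes $x^ED^{-3-e_\alpha}J^{f_\alpha}e^{V_\alpha w}U/|\mathrm{Aut}\,G|$ to $L$. So the stated expansion holds with
$$B_h=\sum_{G:\ E-V+1=h}\ \frac1{|\mathrm{Aut}\,G|}\sum_\alpha x^{V-V_\alpha}\,y^{V_\alpha}\,D^{2g+h-e_\alpha}\,J^{f_\alpha}\,U .$$

Define $p_h$ by keeping the terms with $V_\alpha=V$ and replacing $D,J,U$ by $1-y,\ 1+y,\ 1$. This gives (a).

The exponent of $D$ vanishes only if $\alpha=\mathrm{id}$ and all vertices have type $(0,3)$ or $(1,1)$. There are then $g-h$ vertices of type $(1,1)$, so $p_h(1)=c_h$. If moreover $h=g$, then $V=2g+1$ and $U=e^{-2Vxw}$. At $w=\tau$ this gives $y^VU=\beta^{-V}$, which proves (b).

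A nontrivial automorphism of a tree moves a vertex. Thus
$$p_0(y)(1-y)^{-m_0}=\sum_{G\text{ a stable tree}}\frac{y^V(1-y)^{-E-3}}{|\mathrm{Aut}\,G|}.$$
The series $y(X)$ counts labelled rooted trees. So the right side counts the ways to subdivide the edges and legs of a stable tree and then attach a rooted tree at every vertex. This produces exactly once each tree, stable or not, with three labelled legs and vertex genera summing to $g$. By Cayley's formula there are $(k+1)^{k-1}(k+1)^3\binom{k+g}g$ such trees on $k+1$ labelled vertices. This proves (c). ∎

**Lemma 2.** *For $0\le h\le g$,*
$$\frac{2^{-m_h/2}c_h}{\Gamma(m_h/2)}=\frac{1}{\sqrt{2\pi}\,g!}\binom gh\,\mathbb E\,\mathcal B^h .$$

*Proof.* Attaching a new leg to an edge or a leg gives $T_{h,m+1}=(3h-3+2m)T_{h,m}$. Hence
$$\frac{c_h}{\Gamma(m_h/2)}=\frac{2^{g-h}}{(g-h)!}\cdot\frac{T_{h,3}}{\Gamma(\frac{3h+3}2)} .$$
Since $T_{0,3}=1$, this settles $h=0$.

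We have $T_{1,1}=\frac12$. For $h\ge2$, deleting the vertex that carries the leg gives
$$T_{h,1}=\frac{3h-4}2T_{h-1,1}+\frac12\sum_{j=1}^{h-1}T_{j,1}T_{h-j,1}.$$
So $T_{h,1}=2^{h+1}K_h$ for $h\ge1$. It follows that $T_{h,3}/\Gamma(\frac{3h+3}2)=2^{h+3}K_h/\Gamma(\frac{3h-1}2)$. Now apply (1). ∎

## 3. Proof of Theorem A(i)

Take $\ell=1+n/(k+1)$ and $|x|=e^{-\ell}$. Then $|x|$ is smaller than any fixed negative power of $n$.

Use the circle $|w|=\ell-1/n$ in (4). On and inside it, $|y|\le e^{-1/n}$, so $|1-y|\ge1/(2n)$. On it, $|w-y|\ge\ell-1-1/n$. By (5) and Rouché's theorem, this contour is allowed. Lemma 1(a) and (5) give
$$\frac{xP_n(x)}{n!}=\frac1{2\pi i}\oint\frac{p_0(y)(1-y)^{1-m_0}}{(w-y)^{n+1}}\,dw+O\big(n^Ce^{-\ell/3}(\ell-1)^{-n}\big).$$

The function $z=w-y$ has a single, simple zero inside the circle. Moreover $dz=(1-y)\,dw$ and $y=xe^ze^y$. By Lemma 1(c), the integral term equals $\sum_j\gamma_j(j+1)^nx^{j+1}/n!$. Cauchy's inequality for the coefficient of $x^{k+1}$ now gives
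$$b_k-\gamma_k(k+1)^n=O\Big(n^Ce^{-\ell/3}\,\frac{n!\,e^n}{n^n}\,e^{k+1}(k+1)^n\Big).$$
Stirling's formula and $\gamma_k\ge ce^k$ finish the proof. ∎

## 4. Asymptotics of $P_n(x)$

For $x=-a$ with $0<a\le1$, we take $\theta=\pi$. Then
$$\operatorname{Im}\rho=-a^{-1/(1+a)}\sin\frac\pi{1+a}<0 .$$
We fix the arguments
$$\arg\rho\in(-\pi,0),\qquad\arg\beta=\frac{\pi a}{1+a},\qquad \arg N=\arg\beta-\arg\rho\in\Big(0,\frac{3\pi}2\Big). \tag{6}$$
For small $x$, and near the positive axis, powers of $N$ are principal. This agrees with (6).

**Proposition 3.** *There is $\theta_0>0$ such that the following hold uniformly as $n\to\infty$.*

(a) *Suppose that $|\theta|\le\theta_0$ and $-\log2\le\ell\le n^{2/5}$, or that $0\le\theta\le\pi-\ell^{-2}$ and $\frac14\log n\le\ell\le\log n$. Then*
$$P_n(x)/n!=S_n(x)\Big(A(\xi)+O\big((1+|\xi|)^gn^{-1/12}\big)\Big).$$

(b) *Suppose that $\theta=\pi$ and $0\le\ell\le\sqrt n$. Then*
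$$P_n(x)/n!=2\operatorname{Re}\big(S_n(x)A(\xi)\big)+O\Big(|S_n(x)|(1+|\xi|)^g\big(n^{-1/12}+e^{-cn/(1+\ell)^2}\big)\Big).$$

We fix a large constant $\ell_0$ and treat $\ell\ge\ell_0$ and $\ell\le\ell_0$ separately.

### 4.1. The case $\ell\ge\ell_0$

By conjugation we may assume $\theta\ge0$. Put $\eta=\pi-\theta$ in case (a) and $\eta=1$ in case (b). In both cases $\eta\ge\ell^{-2}$ and $n\eta/\ell^2\ge1$. Put
$$\epsilon=\sqrt{\ell/n}\asymp|N|^{-1/2},$$
so that $\epsilon\le n^{-1/4}$. Substitute
$$w=\tau+\frac u{1-x}=\frac{u+\ell-i\theta}{1-x},\qquad D=\frac{1-e^u}{1-x}.$$

We integrate around the rectangle
$$-4\ell\le\operatorname{Re}u\le-\epsilon,\qquad |\operatorname{Im}u-\theta|\le3\ell .$$
It lies in $\mathcal R$, and $|D|\ge c\epsilon$ throughout it. On its boundary $|\Phi-w|\le2<|w|$, so it is allowed in (4). Thus $P_n/n!=\sum_hx^{h-1}I_h$, where, writing $m=m_h$,
$$I_h=\frac1{2\pi i}\oint B_h\,e^{xw}D^{1-m}\Phi^{-n-1}\,dw .$$

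Parametrize the right side of the rectangle by $u=-\epsilon+it$. In case (b), the contour is symmetric under $w\mapsto\bar w$. There we integrate only over the half $\operatorname{Im}w\le0$, on which $t\le\pi$, and take twice the real part at the end.

*The other three sides.* Here $|\Phi|\ge|w|-2\ge2|\rho|$. They contribute $O(n^C2^{-n}|\rho|^{-n-1})$.

*The right side, $|t|\ge t_0$.* Here $t_0$ is a small constant, chosen before $\ell_0$. Put $q=1-\cos t$ and $p=t-\sin t$. By (5),
$$\Phi=\ell-1+q+i(p-\theta)+O\big(\epsilon\sqrt q+\epsilon^2+|x|\ell^2\big).$$
With (2), this gives
$$|\Phi|^2-|\rho|^2=2(\ell-1)q+q^2+p(p-2\theta)+O\big(\ell\epsilon\sqrt q+\ell\epsilon^2+|x|\ell^3\big).$$

We claim that $p(p-2\theta)\ge c\eta|t|-Cq$. Note that $|p|\ge c|t|$.

* For $t\le-t_0$, the left side is at least $p^2$.
* In case (b) with $t_0\le t\le\pi$, the claim holds because $q$ is bounded below.
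* In case (a) with $t\ge t_0$, the left side is $2\eta p+p(p-2\pi)$. The last term is nonnegative for $t\ge2\pi$. It is $O(q)$ on $[0,2\pi]$, since it vanishes to third order at both ends.

For $\ell_0$ large it follows that $|\Phi|^2-|\rho|^2\ge\ell q+c\eta|t|-C\ell\epsilon^2$. Since $|\rho|\asymp\ell$ and $t=O(\ell)$,
$$|\Phi/\rho|^{-n-1}\le C\exp\big(-cq/\epsilon^2-cn\eta|t|/\ell^2\big).$$
The integral of $e^{-cq/\epsilon^2}$ over a period is $O(\epsilon)$. Summing over periods, this part contributes
$$O\big(|\rho|^{-n-1}\epsilon^{2-m}e^{-cn\eta/\ell^2}\big).$$

*The right side, $|t|\le t_0$.* Put $v=w-\tau$. By Lemma 1(a) and Cauchy's estimates,
$$B_he^{xw}=\beta\big(B_h(x,\tau)+O(v)\big),\qquad D=-v\,(1+O(v)),$$
$$(\Phi/\rho)^{-n-1}=\exp\big(\tfrac12Nv^2+O(|N||v|^3+|v|^2)\big).$$
The numbers $t_0$, $\arg N$ and $\arg(1-x)$ are small, so the last expression is $O(e^{-ct^2/\epsilon^2})$.

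Dropping the error terms and extending to the whole line therefore changes $I_h$ by $O(|\rho|^{-n-1}\epsilon^{3-m})$. Hankel's formula, in the variable $v^2/2$, gives
$$\frac1{2\pi i}\int(-v)^{1-m}e^{Nv^2/2}\,dv=\frac{2^{-m/2}N^{m/2-1}}{\Gamma(m/2)} .$$

Adding the three parts, we obtain
$$x^{h-1}I_h=\frac{\rho^{-n}N^{g+3/2}}{nx}\cdot\frac{2^{-m_h/2}\xi^h}{\Gamma(m_h/2)}\Big(B_h(x,\tau)+O\big(\epsilon+e^{-cn\eta/\ell^2}\big)\Big).$$
By Lemma 1, $B_h(x,\tau)=c_h\beta^{-2g-1}$ exactly if $h=g$, and up to $O(|x|^{1/3})$ if $h<g$. For $h<g$,
$$|\xi|^h|x|^{1/3}=|\xi|^{h+1/3}|N|^{-1/6}\le C(1+|\xi|)^gn^{-1/12}.$$
Summing over $h$ and using Lemma 2 proves the proposition for $\ell\ge\ell_0$.

### 4.2. The case $\ell\le\ell_0$

**Claim.** *Let $x>0$ or $-1\le x<0$. Then $w(z)$ is holomorphic at every point of $|z|\le|\rho|$ other than $\rho$ and $\bar\rho$. At these points it tends to $\tau$ and $\bar\tau$ respectively.*

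*Proof.* First let $x>0$. By (3), on $|w|=\tau$ we have $|\Phi(w)-w|\le\tau-\rho$, with equality only at $w=\tau$. So for $|z|\le\rho$ with $z\ne\rho$, we have $|\Phi(w)-w-z|<|w|$ on this circle. By Rouché's theorem, $\Phi(w)=z$ has a unique solution inside, and it is simple. The limit at $\rho$ is $\tau$, because $\Phi$ increases on $[0,\tau]$.

Now let $x=-a$. Use the coordinate $Z=\frac{1-a}a-z$. Then $z=\Phi(w)$ becomes
$$Z=\frac{e^{-aw}/a-ae^w}{1+a}=Z_*\,\frac{e^{-av}+ae^v}{1+a},$$
where $v=w-\tau$ and $Z_*=-e^\tau$. Put $\phi=\arg Z_*=\pi a/(1+a)$.

On the strip $|\operatorname{Im}w|\le\pi/(1+a)$, this map is proper, has no interior critical point, and takes the value $0$ once. It sends the boundary lines onto the rays $[1,\infty)Z_*$ and $[1,\infty)\bar Z_*$. So it is a covering of degree one over the complement of these rays. The inverse is our branch $w$, and it tends to $\tau,\bar\tau$ at the tips of the rays. This proves the claim for $a=1$.

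For $a<1$, consider on the half-plane $\operatorname{Re}v\le0$ the map
$$\log\frac Z{|Z_*|}=i\phi-av+\log\frac{1+ae^{(1+a)v}}{1+a}.$$
It is proper, since the last term is bounded. It has no interior critical point, and its real part is at most $0$ on the boundary. Hence it is a covering over the open right half-plane. So our branch continues from $\{|Z|>|Z_*|,\ |\arg Z|<\phi\}$ to $\{|Z|>|Z_*|,\ |\arg Z|<\pi\}$.

This defines $w$ holomorphically on
$$\{|Z|<|Z_*|\}\ \cup\ \{|\arg Z|<\phi\}\ \cup\ \{|Z|>|Z_*|,\ |\arg Z|<\pi\}.$$
In the $Z$-plane, the disc $|z|\le|\rho|$ has positive centre and its boundary passes through $Z_*$ and $\bar Z_*$. Apart from those two points, it therefore lies in this union. ∎

Where $w(z)$ is holomorphic we have $\Phi'(w)\neq0$, so $L(w(z))$ is holomorphic too. At $\rho$ there are convergent expansions in $(1-z/\rho)^{1/2}$, beginning
$$\tau-w\sim\sqrt{2\rho/\beta}\,(1-z/\rho)^{1/2},\qquad L\sim x^{g-1}c_g\beta^{-2g-1}(\tau-w)^{-m_g}.$$
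By compactness and the implicit function theorem, this description persists for all nearby $x$, on a slightly larger disc slit radially outward from the singular points.

In particular, the square root is continuous in $a$ along the negative axis. At $a=1$ we have $\Phi=\sinh w$, $\rho=-i$ and $\tau=-i\pi/2$. There $\tau-w\sim-i\sqrt2\,(1-z/\rho)^{1/2}$, so the square root is the one given by (6).

We now use the transfer theorem [FS, Theorems VI.4–VI.5 and Lemma IX.2]. It says that such a singularity, with leading term $\kappa(1-z/\rho)^{-s}$ and $s>0$, contributes
$$\frac{\kappa\rho^{-n}n^{s-1}}{\Gamma(s)}\big(1+O(n^{-1/2})\big)$$
to the coefficient of $z^n$, locally uniformly in parameters.

Here $|\xi|\asymp\sqrt n$. By Lemma 2, the contribution of $\rho$ is therefore $S_n(x)A(\xi)(1+O(n^{-1/2}))$. For negative $x$ we add its conjugate. Compactness of $[e^{-\ell_0},2]$ and $[-1,-e^{-\ell_0}]$ completes the proof of Proposition 3. ∎

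## 5. Proof of Theorem C

If $g$ is even, then $A>0$ on $\mathbb R$, because $\mathcal B$ is not constant. If $g$ is odd, then
$$A'(\xi)=g\,\mathbb E\big[\mathcal B(1+\xi\mathcal B)^{g-1}\big]>0$$
on $\mathbb R$, so $A$ has exactly one real root, which is simple and negative. In either case $A$ has $\lceil g/2\rceil$ roots with argument in $(0,\pi]$.

**Step 1: at least $4\lceil g/2\rceil$ non-real zeros.** Let $\xi_0$ be such a root, and put $\lambda=\log x$. By (2),
$$\log\xi=\lambda+\tfrac12\log n-\tfrac12\log(\ell-1-i\theta)+O(|x|\ell),\qquad \frac{d\log\xi}{d\lambda}=1+O(1/\ell).$$
By Rouché's theorem, $\log\xi=\log\xi_0$ has a solution
$$\lambda_n=\log\xi_0+\tfrac12\log\frac{\log n}{2n}+o(1).$$
There $\ell\sim\frac12\log n$. Taking imaginary parts in the equation gives
$$\operatorname{Im}\lambda_n=\Big(1-\frac{1+o(1)}{\log n}\Big)\arg\xi_0 .$$

So the disc $|\lambda-\lambda_n|\le(\log n)^{-2}$ lies in the second region of Proposition 3(a), even when $\xi_0$ is real. On its boundary $|A(\xi)|\ge c(\log n)^{-2g}$, which dominates the error $O(n^{-1/12})$. By Rouché's theorem, the number of zeros of $P_n$ in this disc equals the multiplicity of $\xi_0$.

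These zeros lie in the open upper half of the unit disc and have the stated asymptotics. Their conjugates and reciprocals are also zeros.

**Step 2: signs near $0$.** Put $a_k=e^{-1-n/(k+1)}$. We show that, for any fixed $K$ and all large $n$,
$$(-1)^kP_n(-a_k)>0\qquad(0\le k\le K\sqrt n). \tag{7}$$

Put $R_j=b_{k+j}a_k^j/b_k$. We must show that $\sum_j(-1)^jR_j>0$. Since $P_n(1)=e^{O(n\log n)}$, the terms with $j>n^{2/3}$ have total size at most $P_n(1)a_k^{n^{2/3}}=o(1)$.

For $-k\le j\le n^{2/3}$, Theorem A(i) gives
$$R_j=(1+o(1))\,\frac{\gamma_{k+j}e^{-j}}{\gamma_k}\exp\Big(n\log\Big(1+\frac j{k+1}\Big)-\frac{nj}{k+1}\Big).$$
In particular,
$$R_j\le C(1+|j|)^{g+1}e^{-c|j|n/(k+1)^2}.$$

Suppose that (7) fails along a sequence of pairs $(n,k)$. Pass to a subsequence on which $e^{-n/(2(k+1)^2)}$ tends to some $q\in[0,1)$. Dominated convergence and Jacobi's triple product give
$$\sum_j(-1)^jR_j\longrightarrow\sum_{j\in\mathbb Z}(-1)^jq^{j^2}=\prod_{j\ge1}\frac{1-q^j}{1+q^j}>0 .$$
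This contradiction proves (7).

**Step 3: signs on the rest of $[-1,0)$.** Let $k=\lfloor K\sqrt n\rfloor$ with $K\ge2$, and let $x=-a$ with $a_k\le a\le1$.

By (6), as $a$ increases, $\xi$ follows a path in the open lower half-plane from a point $o(1)$ to $-i\sqrt n$. Whenever $|\xi|$ lies in a fixed compact subset of $(0,\infty)$, we have $\ell\sim\frac12\log n$ and
$$\arg\xi=\pi+\frac{\pi+o(1)}{\log n}. \tag{8}$$
Hence $|A(\xi)|\ge c(1+|\xi|)^g/\log n$ on the whole path. Also $\xi=o(1)$ when $\ell\ge\log n$.

Let $\Theta(a)$ be a continuous argument of $S_nA(\xi)$. Proposition 3(b) now gives
$$P_n(-a)=n!\,|S_nA(\xi)|\,\big(2\cos\Theta(a)+O(e^{-cK^2})+o(1)\big). \tag{9}$$
Fix $K$ so that the total error has modulus less than $1$ for large $n$.

We compute $\Theta$ at the endpoints, using
$$\arg S_n=-n\arg\rho+(g+\tfrac32)\arg N-\pi-(2g+1)\arg\beta .$$
At $a=a_k$, formula (2) gives
$$\Theta(a_k)=n\arctan\frac{\pi(k+1)}n-\pi+o(1)=k\pi+o(1).$$
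At $a=1$ we have $\arg\rho=-\pi/2$ and $\arg\beta=\pi/2$, so $\arg S_n=n\pi/2$.

It remains to follow $\arg A(\xi)$. By (8), the path of $\xi$ can be deformed, without crossing a root of $A$, into two pieces.

* The first follows the negative axis to $-\sqrt n$, passing just below the real root if there is one. It changes $\arg A$ by $-\pi+o(1)$ if $g$ is odd, and by $o(1)$ if $g$ is even.
* The second is the counterclockwise quarter circle to $-i\sqrt n$. It changes $\arg A$ by $g\pi/2+o(1)$.

Therefore
$$\Theta(1)=\frac{M\pi}2+o(1),\qquad M=d-4\lceil g/2\rceil .$$

For each integer $j$ with $k<j<M/2$, take the first $a$ at which $\Theta(a)=j\pi$. If $M$ is even, also take $a=1$ for $j=M/2$. By (9), $P_n(-a)$ has sign $(-1)^j$ at these points. Together with (7), this gives at least $\lfloor M/2\rfloor$ distinct zeros in $(-1,0)$.

Their reciprocals are zeros too. If $M$ is odd, then so is $d$, and $-1$ is a zero. Thus $P_n$ has at least $M$ distinct negative zeros. With Step 1, this accounts for all $d$ zeros. ∎

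## 6. An inequality for $\mu$ and $\sigma$

**Lemma 4.** *For $x>0$ we have $\mu(1/x)=1-\mu(x)$ and*
$$\mu(1-\mu)>3\sigma^2>0 .$$
*As $x\to0$, we have $\mu\sim1/\ell$ and $\sigma^2\sim1/\ell^2$.*

*Proof.* The last assertion follows from (2).

To prove $\sigma^2>0$, consider
$$F(\zeta,\lambda,\omega)=e^{\zeta-\omega}+\sum_{i,j\ge1}\frac{e^{i\lambda+(i+j)\omega}}{(i+j+1)!},$$
where $i,j$ are summation indices. Its Hessian is positive definite, since the exponent vectors span $\mathbb R^3$. By (3), $F=1$ and $F_\omega=0$ along the curve $(\zeta,\lambda,\omega)=(\log\rho,\log x,\log\tau)$. Differentiating $F=1$ twice in $\lambda$ gives $F_\zeta\,\zeta''<0$. Hence $\sigma^2=-\zeta''>0$.

Put $x=e^{2s}$ and
$$R(s)=\sqrt x\,\rho=e^{s\coth s}-2\cosh s .$$
This function is even, and $\mu=\frac12-\frac{R'}{2R}$. This gives the symmetry. The remaining inequality is equivalent to
$$R+3R''>4R'^2/R . \tag{10}$$

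We first show that $R$ is a positive mixture of translates of $R_0(s)=s/\sinh s$. The function $R$ is holomorphic in $|\operatorname{Im}s|<\pi$ and is $O((1+|s|)e^{-|\operatorname{Re}s|})$ there. For the bound near $\pm i\pi$, note that the polar part $\pm i\pi/(s\mp i\pi)$ of $s\coth s$ has nonpositive real part in the strip. For real $t\ne0$,
$$f(t):=R(t+i\pi)+2R(t)+R(t-i\pi)=2e^{t\coth t}\big(1+\cos(\pi\coth t)\big)\ge0 .$$
Shifting contours in the Fourier transform gives $\hat f(\omega)=4\cosh^2(\pi\omega/2)\hat R(\omega)$. Since $\hat R_0(\omega)=\frac{\pi^2}2\cosh^{-2}(\pi\omega/2)$, we obtain
$$R=\frac1{2\pi^2}\,R_0*f .$$

Next, direct calculation shows that, for $s\neq0$,
$$1+3\frac{R_0''}{R_0}-4\frac{R_0'^2}{R_0^2}=\frac{2s^2+s\sinh2s-2\cosh2s+2}{s^2\sinh^2s}=\frac1{s^2\sinh^2s}\sum_{j\ge3}\frac{(j-2)(2s)^{2j}}{(2j)!}>0 .$$
Multiply by $R_0$, convolve with $f$, and apply the Cauchy–Schwarz inequality:
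$$R+3R''>\frac4{2\pi^2}\,\frac{R_0'^2}{R_0}*f\ \ge\ \frac{4R'^2}R .$$
This is (10). ∎

## 7. Proofs of Theorems A(ii) and B

**Proof of Theorem A(ii).** Let $n^{2/3}\le k\le d/2$ and $n\mu(x)=k$. By Lemma 4, for large $n$ we have $x\le2$, $\ell=O(n^{1/3})$, and
$$W:=n\sigma^2(x)\ge cn^{1/3}.$$
Put $\varphi(\theta)=e^{-ik\theta}P_n(xe^{i\theta})/P_n(x)$.

Use (2) for small $x$ and compactness otherwise. Uniformly for $|\theta|\le\theta_0$, we get
$$\log\frac{\rho(xe^{i\theta})}{\rho(x)}=-i\mu\theta+\tfrac12\sigma^2\theta^2(1+O(\theta)).$$
The polynomial $A$ has positive coefficients. After decreasing $\theta_0$, we therefore have $|A(\xi)|\asymp(1+|\xi|)^g$ in this sector, and $\rho^nS_nA(\xi)$ has bounded logarithmic derivative in $\theta$. Proposition 3(a) gives
$$\varphi(\theta)=(1+o(1))\exp\big(-\tfrac12W\theta^2(1+O(\theta))+O(\theta)\big)\qquad(|\theta|\le\theta_0). \tag{11}$$

For $\theta_0\le|\theta|\le\pi$ we use Theorem C. If $\zeta$ is a negative zero of $P_n$, then $|xe^{i\theta}-\zeta|$ decreases with $|\theta|$. If $\theta_0$ is small, each of the boundedly many other zeros has $|\arg\zeta|\ge2\theta_0$, and so
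$$|xe^{i\theta}-\zeta|\le x+|\zeta|\le C|xe^{i\theta_0}-\zeta| .$$
Hence $|\varphi(\theta)|\le C|\varphi(\theta_0)|$. Together with (11), this gives $|\varphi(\theta)|\le Ce^{-cW\theta^2}$ on all of $[-\pi,\pi]$.

Put $q_j=b_jx^j/P_n(x)$. Fourier inversion gives
$$q_k=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\theta)\,d\theta,$$
$$q_k^2-q_{k-1}q_{k+1}=\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\varphi(\theta)\varphi(\theta')\big(1-\cos(\theta-\theta')\big)\,d\theta\,d\theta' .$$
Rescale the variables by $\sqrt W$, and apply (11) and dominated convergence. Along any sequence of admissible pairs $(n,k)$, and hence uniformly,
$$q_k\sim\frac1{\sqrt{2\pi W}},\qquad q_k^2-q_{k-1}q_{k+1}\sim\frac1{2\pi W^2}.$$
The first relation and Proposition 3(a) give the formula for $b_k$. The two relations together give $1-b_{k-1}b_{k+1}/b_k^2\sim1/W$, which is the second assertion. ∎

**Proof of Theorem B.** By Lemma 4, the function $r(x)=\mu(1-\mu)/\sigma^2$ exceeds $3$, is invariant under $x\mapsto1/x$, and tends to infinity as $x\to0$. So it attains its minimum $r_*>3$ at some $x_*\in(0,1]$. From $R(0)=e-2$ and $R''(0)=\frac{2e}3-2$ we get $r(1)=\frac{3(e-2)}{2(3-e)}$.

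The sequence is $r$-ULC at $k$ exactly when
$$Q_k:=\frac{\log\big(b_k^2/(b_{k-1}b_{k+1})\big)}{\log\big((1+\frac1k)(1+\frac1{d-k})\big)}\ge r .$$
By symmetry we may assume $k\le d/2$.

For $1\le k\le n^{2/3}$, Theorem A(i) shows that the numerator is at least $n/(k+1)^2-O(1/k)$. The denominator is at most $2/k$. So $Q_k\ge cn^{1/3}$.

For $n^{2/3}\le k\le d/2$, the denominator is asymptotic to $1/(n\mu(1-\mu))$. Theorem A(ii) then gives $Q_k=(1+o(1))\,r(x)$ uniformly.

Thus $\min_kQ_k\ge r_*-o(1)$. Taking $k=\lfloor n\mu(x_*)\rfloor$ shows that $\min_kQ_k\to r_*$. Both assertions follow. ∎
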